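\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UF}{\mathcal{U}}
\newcommand{\Tmod}{\mathbb{T}\textrm{-mod}(\mathbf{Set})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exs}[theorem]{Examples}
\newtheorem{ex}[theorem]{Example}

\title{When is a categorical equivalence\\ a Morita-equivalence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
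We determine, for a large class of algebraic categories, when \emph{every} equivalence with the category of models of a countable first-order theory lifts to a Morita-equivalence. The class contains all quasivarieties of countable signature whose algebras have a group, bounded lattice or MV-algebra reduct. Lifting is automatic exactly when there are finitely many finitely presented algebras up to homomorphisms in both directions. Thus, among countable first-order theories, those of groups, modules, abelian $\ell$-groups, Boolean algebras and Heyting algebras are determined up to Morita-equivalence by their abstract categories of models, while those of commutative rings and MV-algebras are not. In all these cases every equivalence preserves ultrapowers and elementary equivalence.
\end{abstract}

\tableofcontents

\section{Introduction}

The `bridge' technique of \cite{OC10} transfers results between two theories that have the same classifying topos, that is, between Morita-equivalent theories. What one usually knows about two theories is weaker, namely that their categories of set-based models are equivalent. Caramello and Russo \cite{CR} showed that Mundici's equivalence \cite{Mundici} between MV-algebras and abelian $\ell$-groups with strong unit lifts to a Morita-equivalence, by rebuilding its two functors inside an arbitrary topos. They expected other classical equivalences to lift too, and proved this in \cite{CR2} for the equivalence of Di Nola and Lettieri \cite{DL}. Here we ask for which categories every equivalence lifts, however it has been obtained.

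In general a category of models does not determine its theory; examples are given in \cite{BH} and \cite{Beke}. The general reconstruction theorems therefore use additional structure. Makkai \cite{Makkai} recovers a coherent theory from its category of models together with ultraproducts and the canonical maps between them. Chen \cite{Chen} recovers a countable infinitary theory from its groupoid of countable models together with a Borel structure. When both classes of models are closed under cartesian products and filtered colimits, ultraproducts are filtered colimits of products, so any equivalence preserves them. The closest result we know that uses neither additional structure nor closure under products is Lascar's \cite{Lascar}, which concerns $G$-finite $\aleph_0$-categorical theories and elementary embeddings.

In this paper one side of the equivalence is an algebraic category $\K$. The other is the category of models and homomorphisms of an \emph{arbitrary} countable first-order theory $\T$. We assume that the algebras in $\K$ have either a group structure or a `switch', which is an operation behaving like \emph{if--then--else}. Our main result, Theorem \ref{main}, has three parts.
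\begin{enumerate}[(i)]
\item Every equivalence $\K\simeq\Tmod$ preserves ultrapowers, and so preserves and reflects elementary equivalence.
\item If $\K$ has finitely many finitely presentable objects up to arrows in both directions, every such equivalence lifts to a Morita-equivalence.
\item For a quasivariety, this finiteness condition is also necessary.
\end{enumerate}
Part (ii) applies to groups, Lie algebras, $\ell$-groups, Boolean and Heyting algebras, and to all countable locally finitely presentable additive categories. Part (iii) applies to MV-algebras. So the equivalence of Di Nola and Lettieri lifts for a general reason, whereas Mundici's does not: there is a coherent theory whose category of models is equivalent to that of MV-algebras but whose classifying topos is different.

The proof starts from the observation that the underlying set of an algebra is an inverse limit of definable sets in the corresponding $\T$-model, a pro-definable set in the sense of \cite{Kam}. The difficulty is to show that this inverse system stabilizes. If it did not, we could combine infinitely many approximate elements into one element of an ultrapower, and this turns out to contradict the finite presentability of the free algebra. For switches the argument is modelled on the `sliding hump' method of module theory (cf. \cite{Chase}). For groups it is a perfect set argument.

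Section \ref{s:not} fixes the notation, and section \ref{s:ax} describes the two theories to be compared. The main theorem is proved in section \ref{s:lift}. Section \ref{s:app} applies it to familiar categories and shows that its hypotheses cannot be dropped. The standard results that we use are stated in section \ref{s:back}, and section \ref{s:concl} lists what remains open.

\section{Terminology and notation}\label{s:not}

Signatures may be many-sorted and sorts may be empty. A \emph{first-order theory} is a theory in classical finitary logic, and it is \emph{countable} if its signature is. A \emph{coherent formula} is built from atomic formulae using $\top,\bot,\wedge,\vee,\exists$, and a \emph{coherent theory} is axiomatized by sequents between such formulae.

\begin{itemize}
\item[-] $\Tmod$, category of models of $\T$ and all homomorphisms;
\item[-] $\Set[\T]$, classifying topos of a geometric theory $\T$;
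\item[-] $[[\vec x.\phi]]_M$, interpretation of a formula in a structure $M$;
\item[-] $\K$, a locally finitely presentable category, with initial object $I$ and coproduct $+$;
\item[-] $\C$, a skeleton of the full subcategory of finitely presentable objects of $\K$;
\item[-] $U_G$, the functor $\Hom(G,-):\K\to\Set$, for $G\in\C$;
\item[-] $\prod_\UF M_i$ and $M^\UF$, ultraproduct and ultrapower;
\item[-] $\mathbb{MV}$ and $\mathbb L_u$, theories of MV-algebras and of abelian $\ell$-groups with strong unit.
\end{itemize}

\section{Axiomatizations}\label{s:ax}

\subsection{The theory $\T_\K$}

We call $\K$ \emph{countable} if $\C$ has countably many arrows, and we assume this throughout. Let $\T_\K$ be the cartesian theory of finite-limit-preserving functors $\C^{\rm op}\to\Set$. It has a sort for each object of $\C$ and a unary function symbol for each arrow, and it is classified by $[\C,\Set]$. We identify an object $A$ of $\K$ with the $\T_\K$-model $(U_G(A))_{G\in\C}$. This gives a meaning to countable objects, ultraproducts and elementary equivalence in $\K$.

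Every quasivariety of countable signature is such a category. In that case $\T_\K$ is Morita-equivalent to the usual theory of the quasivariety, and the three notions above are the usual ones.

A set $\mathcal G\subseteq\C$ is a \emph{strong generator} if the functors $U_G$, $G\in\mathcal G$, jointly reflect isomorphisms. A \emph{natural element} of $U_G$ is an arrow $G\to I$; it gives an element of each $U_G(A)$.

\begin{definition}
An object $G\in\C$ is \emph{admissible} if one of the following holds.
\begin{enumerate}[(a)]
\item The sets $U_G(A)$ carry a group structure, natural in $A$.
\item $G$ has a \emph{switch}: there are $H\in\C$, natural elements $0,1$ of $U_H$ and a natural transformation $\sigma:U_G\times U_G\times U_H\to U_G$ such that
\[
\sigma(x,y,1)=x,\qquad \sigma(x,y,0)=y.
\]
\end{enumerate}
The category $\K$ is \emph{admissible} if it has a strong generator consisting of admissible objects.
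\end{definition}

Terms as in (b) are familiar from the theory of Pierce sheaves, cf. \cite{Vag}.

\begin{exs}\label{exadm}
\begin{enumerate}[(a)]
\item In a quasivariety, the free algebra on one generator is a strong generator, and it represents the underlying set. It is admissible if the algebras have a group reduct. It is also admissible for MV-algebras, with the switch $(x\odot s)\oplus(y\odot\neg s)$. For algebras with a bounded lattice reduct, take $(x\wedge s)\vee(y\wedge t)$, with $H$ free on $s,t$ and the natural elements $(s,t)=(0,1)$ and $(1,0)$.
\item If $\K$ is additive, every $G\in\C$ is admissible.
\item If $\K^{\rm op}$ is extensive, every $G\in\C$ has a switch. Indeed, put $Q=G+G$. The two injections give an arrow $G\to Q\times Q\cong Q+(I\times I)$. It factors through $Q+H$ for some $H\in\C$ mapping to $I\times I$, and the two projections supply $0$ and $1$.
\end{enumerate}
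\end{exs}

\begin{definition}
The \emph{support} of $A\in\K$ is $\supp(A)=\{c\in\C \mid \Hom(c,A)\neq\emptyset\}$.
\end{definition}

For an algebra, the support records which finite systems of equations without parameters it solves. Two objects of $\C$ have the same support if and only if each maps to the other, and every support is a union of classes of this equivalence relation. Hence $\K$ has finitely many supports if and only if $\C$ has finitely many objects up to arrows in both directions.

\subsection{The theory $\T$}

Let $\T$ be a countable first-order theory and $\Phi:\K\to\Tmod$ an equivalence of categories. The next lemma is due to Richter \cite{Richter} and Keisler \cite{Keisler}. We recall the argument.

\begin{lemma}\label{richter}
Filtered colimits in $\Tmod$ are computed as in the category of all structures, and $\T$ has a coherent axiomatization.
\end{lemma}

\begin{proof}
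Let $(M_i)$ be a directed system of models. Let $L$ be its colimit among structures, $N$ its colimit among models, and $u:L\to N$ the comparison map. Choose an ultrafilter $\UF$ containing all the sets $\{j\mid j\geq i\}$. The canonical map $L\to\prod_\UF M_i$ is an embedding and factors through $u$, so $u$ is an embedding. The composite $N\to\prod_\UF M_i\to N^\UF$ agrees with the diagonal on every $M_i$, so it is the diagonal. Hence each element of $N$ comes from some $M_i$, and $u$ is an isomorphism. The second assertion follows from (B4) in section \ref{s:back}.
\end{proof}

From now on we regard $\T$ as a coherent theory. A \emph{definable functor} is a functor $\K\to\Set$ of the form $A\mapsto[[\vec x.\phi]]_{\Phi A}$, with $\phi$ coherent. A \emph{definable map} is a natural transformation between such functors whose graph is definable. By completeness, these are the objects and arrows of the coherent syntactic category of $\T$. By Lemma \ref{richter}, \emph{definable functors preserve filtered colimits}. So do the functors $U_G$.

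The restriction of $\Phi$ to $\C$ is a model of $\T$ in $[\C,\Set]$, so it determines a geometric morphism
\[
p:[\C,\Set]\longrightarrow\Set[\T].
\]
The inverse image $p^*$ sends a coherent formula to its definable functor, restricted to $\C$. Since $\Phi$ preserves filtered colimits, $p$ induces $\Phi$ on points.

\begin{definition}
We say that $\Phi$ \emph{lifts to a Morita-equivalence} if $p$ is an equivalence. We call $\K$ \emph{rigid} if every equivalence $\K\to\Tmod$ lifts, for every countable first-order theory $\T$.
\end{definition}

By (B3), $\Phi$ lifts whenever $\T$ is classified by a presheaf topos. So if $\Phi$ does not lift, there is no Morita-equivalence at all between $\T$ and $\T_\K$.

\begin{lemma}\label{count}
An object $A$ is countable if and only if $\Phi A$ is countable.
\end{lemma}

\begin{proof}
For $c\in\C$, the model $\Phi c$ is finitely presentable in $\Tmod$ and is the directed union of its countable elementary substructures. So it is a retract of one of them, and hence countable. A countable $A$ is a countable filtered colimit of objects of $\C$, so $\Phi A$ is countable.

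Conversely, any $A$ is the $\aleph_1$-directed union of its countable elementary substructures $A_i$. If $\Phi A$ is countable, its identity factors through some $\Phi A_i$, because the signature is countable. Then $A$ is a retract of $A_i$.
\end{proof}

\section{Lifting an equivalence}\label{s:lift}

We first present each $U_G$ as the limit of a tower of definable functors. For admissible $G$ we then show that this tower stabilizes on each object, and that it does so uniformly on objects with the same support. Finally we construct equivalences that do not lift.

\subsection{Approximate elements}

Let $G\in\C$. Introduce a variable for each element of the countable model $\Phi G$, and list the atomic formulae that these elements satisfy. Let $\phi_n$ be the conjunction of the first $n$ of them, in finite contexts that increase with $n$ and exhaust the variables. Write $D^G_n$ for the functor defined by $\phi_n$. Forgetting variables gives definable \emph{restriction} maps $D^G_{n+1}\to D^G_n$. A family satisfying all the $\phi_n$ in $\Phi A$ is a homomorphism $\Phi G\to\Phi A$. As $\Phi$ is full and faithful, we get
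\begin{equation}\label{lim}
U_G(A)=\varprojlim_n D^G_n(A),
\end{equation}
naturally in $A$. We are free to replace the tower by a subsequence.

Elements of $D^G_n(A)$ are said to have \emph{level} $n$, and $x|n$ denotes restriction to level $n$. An element of level $n$ is \emph{genuine} if it is $a|n$ for some $a\in U_G(A)$. It is \emph{extendable} if it lifts to every higher level.

\begin{lemma}\label{overspill}
Let $G_1,\dots,G_k\in\C$ and let $\psi$ be a first-order formula. Suppose that $\Phi A\models\psi(a_1|n,\dots,a_k|n)$ for all $A$ and all $a_i\in U_{G_i}(A)$. Then there is $N\geq n$ such that $\Phi A\models\psi(x_1|n,\dots,x_k|n)$ for all $A$ and all $x_i\in D^{G_i}_N(A)$.
\end{lemma}

\begin{proof}
This follows from (\ref{lim}) and the compactness theorem, since every model of $\T$ is isomorphic to some $\Phi A$.
\end{proof}

\begin{lemma}\label{approx}
Let $X$ be a definable functor and $k\geq 0$. Every natural transformation $t:U_{G_1}\times\dots\times U_{G_k}\to X$ is induced by a definable map $D^{G_1}_N\times\dots\times D^{G_k}_N\to X$, for some $N$.
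\end{lemma}

\begin{proof}
Put $G=G_1+\dots+G_k$, so that $U_G=\prod_iU_{G_i}$. By the Yoneda lemma, $t$ is given by a finite tuple of elements of $\Phi G$. So, for $a=(a_1,\dots,a_k)\in U_G(A)$, the tuple $t(a)$ is a fixed finite list of coordinates of $a$ in the tower $D^G$. The same is true of each $a_i|n$.

Choose $M(n)\geq n$ such that all these coordinates are present at level $M(n)$. Let $\gamma_n(x_1,\dots,x_k,y)$ be the coherent formula saying that some element of $D^G_{M(n)}$ has $x_1,\dots,x_k,y$ as the corresponding lists. Then $\gamma_n(a_1|n,\dots,a_k|n,t(a))$ always holds.

For some $n$, the formula $\gamma_n$ determines $y$ from $x_1,\dots,x_k$ in all models. Otherwise compactness would give an object $A$ and elements $a,a'\in U_G(A)$ with $a_i=a_i'$ for all $i$ and $t(a)\neq t(a')$, which is absurd. Fix such an $n$. By Lemma \ref{overspill}, the formula $(\exists y\in X)\,\gamma_n(x_1|n,\dots,x_k|n,y)$ holds for all $x_i$ of some level $N$. So $\gamma_n$ defines the required map.
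\end{proof}

The case $k=0$ shows that the restrictions of a natural element are definable. In the next lemma, variables and natural elements are terms of depth $0$.

\begin{lemma}\label{normal}
Fix finitely many natural operations between functors of the form $U_G$, and finitely many identities that they satisfy, possibly involving natural elements. After passing to a common subsequence of the towers concerned, the following hold for every $n$.
\begin{enumerate}[(i)]
\item Each operation is induced by a definable map from arguments of level $n+1$ to values of level $n$, and these maps commute with restriction.
\item An identity whose sides have depth at most $d$ holds at level $n$ for all arguments of level $n+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the levels $n_0<\dots<n_i$ and the maps between them have been chosen. By Lemma \ref{approx}, the operations are induced by definable maps from some level $N>n_i$ to level $n_i$. Only finitely many of the equations required in (i) and (ii) have arguments at the new level, and they hold for genuine arguments. By Lemma \ref{overspill} they hold for all arguments once $N$ is increased. Put $n_{i+1}=N$.
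\end{proof}

We use the same symbol for an operation and its approximations. Arguments of different levels are first restricted to the least of these levels.

\begin{definition}
A \emph{modulus} for $G$ at $A$ is a pair $(m,\nu)$, where $m\in\N$ and $\nu:\N\to\N$ satisfies $\nu(n)\geq n$, such that:
\begin{itemize}
\item[(M1)] the map $a\mapsto a|m$ is injective on $U_G(A)$;
\item[(M2)] for all $n$ and all $x\in D^G_{\nu(n)}(A)$, the element $x|n$ is genuine.
\end{itemize}
\end{definition}

\begin{lemma}\label{elem}
\begin{enumerate}[(i)]
\item Condition {\rm(M2)} is unchanged if `genuine' is replaced by `extendable'.
\item That $(m,\nu)$ is a modulus for $G$ at $A$ is expressed by a set of first-order sentences about $\Phi A$.
\item If it is a modulus, then $a\mapsto a|m$ is a bijection $U_G(A)\to X(A)$, where the definable functor $X$ is the image of $D^G_{\nu(m)}\to D^G_m$.
\end{enumerate}
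\end{lemma}

\begin{proof}
(i) Assume the version with `extendable', and let $y$ be extendable of level $n$. Lifting $y$ to level $\nu(n+1)$ and restricting gives an extendable lift of level $n+1$. Iterating, we see from (\ref{lim}) that $y$ is genuine.

(ii) By (i), (M2) is a set of first-order conditions. Given (M2), the genuine elements of each level $n$ form a definable set. Condition (M1) then says that restriction to level $m$ is injective on this set, for every $n\geq m$.

(iii) is immediate.
\end{proof}

In the next two subsections we fix $G$ and write $U$ and $D_n$ for $U_G$ and $D^G_n$. We also fix a non-principal ultrafilter $\UF$ on $\N$, and define a functor $A\mapsto A^\dagger$ on $\K$ by $\Phi(A^\dagger)\cong(\Phi A)^\UF$. There is a natural diagonal arrow $A\to A^\dagger$, and $D_n(A^\dagger)=D_n(A)^\UF$. By \L o\'s's theorem, an element of $D_n(A)$ that lifts to a given level in $A^\dagger$ lifts to that level in $A$. We do not yet know that $A^\dagger$ is an ultrapower of $A$.

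\subsection{From switches to moduli}

\begin{pro}\label{switch}
If $G$ has a switch, then $G$ has a modulus at every object.
\end{pro}

\begin{proof}
Apply Lemma \ref{normal} to $\sigma$ and its two identities. Then
\[
\sigma(x,y,1)=x|k,\qquad \sigma(x,y,0)=y|k\qquad\text{for all $x,y$ of level $k+1$.}
\]
Fix $A$, and let $B=A+H+H+\cdots$, with injections $s_0,s_1,\ldots\in U_H(B)$. Consider the following arrows, each of which is the identity on $A$:
\begin{itemize}
\item[-] $\rho_k:B\to B$ sends $s_k$ to $0$ and fixes the other $s_j$;
\item[-] $\pi_k:B\to A$ sends $s_k$ to $1$ and the other $s_j$ to $0$.
\end{itemize}
Let $L$ be the colimit of the chain
\[
B^\dagger\xrightarrow{\rho_0^\dagger}B^\dagger\xrightarrow{\rho_1^\dagger}B^\dagger\xrightarrow{\rho_2^\dagger}\cdots,
\]
with injections $\iota_k$ satisfying $\iota_{k+1}\rho_k^\dagger=\iota_k$.

\emph{Condition} (M2). Let $x_k\in D_{k+1}(A)$, $k\in\N$, be any sequence. For $k\leq j$ define $t_{k,j}\in D_k(B)$ by downward induction on $k$:
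\begin{equation}\label{nest}
t_{j,j}=x_j|j,\qquad t_{k,j}=\sigma(x_k,t_{k+1,j},s_k).
\end{equation}
Let $t_k\in D_k(B^\dagger)$ be the class of $(t_{k,j})_{j>k}$. The element $t_{k+1,j}$ is built without using $s_k$, so $\rho_k$ fixes it. Hence
\[
\rho_k^\dagger t_k=t_{k+1}|k,\qquad \pi_k^\dagger t_k=x_k|k.
\]
By the first equation, the elements $\iota_kt_k\in D_k(L)$ are compatible under restriction. By (\ref{lim}) they define an element $z\in U(L)$. As $G$ is finitely presentable, for all large $k$ we can write $z=\iota_kb_k$, with $b_k\in U(B^\dagger)$ and $b_{k+1}=\rho_k^\dagger b_k$.

Fix $n$. The elements $b_k|n$ and $t_k|n$ have the same image in $D_n(L)$. Since $D_n$ preserves filtered colimits, they are equal for all large $k$. Applying $\pi_k^\dagger$, we find that $x_k|n$ is genuine in $A^\dagger$, and hence extendable in $A$, for all large $k$.

The sequence $(x_k)$ was arbitrary. So there is $N\geq n$ such that $x|n$ is extendable for every $x\in D_N(A)$, since otherwise we could choose a sequence of counterexamples. By Lemma \ref{elem}(i), this gives (M2).

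\emph{Condition} (M1). Suppose that for every $k$ there are $a_k\neq a'_k$ in $U(A)$ that agree at level $k+1$. Define $v_{k,j}\in U(B)$ by $v_{j,j}=a_j$ and $v_{k,j}=\sigma(a_k,v_{k+1,j},s_k)$. Taking classes modulo $\UF$ level by level gives elements $v_k\in U(B^\dagger)$ with
\[
\rho_k^\dagger v_k=v_{k+1},\qquad \pi_k^\dagger v_k=a_k.
\]
Define $v'_k$ from the $a_k'$ in the same way. Both $v_k|k$ and $v_k'|k$ equal the element $t_k$ that (\ref{nest}) produces from $x_k=a_k|(k+1)$.

It follows that $\iota_0v_0$ and $\iota_0v_0'$ agree at every level, so they are equal. As $G$ is finitely presentable, $v_k=v_k'$ for some $k$. Then $a_k$ and $a'_k$ have the same image in $U(A^\dagger)$. So they agree at every level, a contradiction.
\end{proof}

\subsection{From groups to moduli}

\begin{pro}\label{group}
If $U_G$ has a natural group structure, then $G$ has a modulus at every object.
\end{pro}

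\begin{proof}
Apply Lemma \ref{normal} to the three operations
\[
xy,\qquad q(x,y)=x^{-1}y,\qquad r(y,w,y')=y\,w\,y'^{-1}
\]
and to the following identities, of depth $2$ and $3$:
\begin{align}
q(xy,xy')&=q(y,y'),\label{cancel}\\
r\bigl(y,\,q(1y,xy'),\,y'\bigr)&=x.\label{recover}
\end{align}
By the L\"owenheim--Skolem theorem and Lemmas \ref{count} and \ref{elem}(ii), it suffices to treat a countable object $A$.

\emph{Condition} (M1). By (\ref{lim}), $U(A)$ is a closed subspace of a countable product of discrete spaces, and its group operations are continuous. It is countable, so by Baire's theorem it has an isolated point. By translation, $1$ is isolated: for some $n$, $a|n=1|n$ implies $a=1$. If $a$ and $b$ agree at level $n+1$, then $q(a,b)|n=q(a,a)|n=1|n$, so $a=b$.

\emph{Condition} (M2). Suppose that it fails for every $\nu$. By Lemma \ref{elem}(i), there is $n$ such that every $D_N(A)$ with $N\geq n$ contains an element whose restriction to level $n$ is not extendable. We can then choose inductively integers $n+2=\ell_0<\ell_1<\cdots$ and elements $x_k\in D_{\ell_k+1}(A)$ such that
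\begin{equation}\label{nolift}
x_k|n\ \text{ does not lift to level }\ \ell_{k+1}-1.
\end{equation}

We first form infinite products. For $\omega\in\{0,1\}^\N$, let $x^\omega_k$ be $x_k$ if $\omega_k=1$, and $1|(\ell_k+1)$ otherwise. For $k\leq j$ define $t^\omega_{k,j}\in D_{\ell_k}(A)$ by $t^\omega_{j,j}=1|\ell_j$ and $t^\omega_{k,j}=x^\omega_k\,t^\omega_{k+1,j}$. The classes $t^\omega_k\in D_{\ell_k}(A^\dagger)$ of the sequences $(t^\omega_{k,j})_{j>k}$ satisfy
\begin{equation}\label{prod}
t^\omega_k=x^\omega_k\,t^\omega_{k+1}.
\end{equation}

Next we show that two copies of the same product differ by a genuine element. Let $P=A^\dagger+_AA^\dagger$ be the pushout, with injections $i$ and $i'$. These agree on each $x_k^\omega$. By (\ref{cancel}) and (\ref{prod}), the elements
\[
q(i\,t^\omega_k,\ i'\,t^\omega_k)\in D_{\ell_k-1}(P),\qquad k\in\N,
\]
are compatible under restriction. So $q(i\,t^\omega_0,i'\,t^\omega_0)\in D_{n+1}(P)$ is genuine.

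This fact has a finitely presentable witness. By (B1), the arrow $A\to A^\dagger$ is a filtered colimit of arrows $c\to d$ of $\C$, and then $P$ is the filtered colimit of the pushouts $d+_cd$. The functors $U$, $D_{n+1}$ and $D_{n+2}$ preserve filtered colimits. Hence, for each $\omega$, there are a commutative square
\[
\begin{array}{ccc}
c&\longrightarrow&d\\
\downarrow&&\phantom{\scriptstyle f_\omega}\downarrow{\scriptstyle f_\omega}\\
A&\longrightarrow&A^\dagger
\end{array}
\]
with $c,d\in\C$, and an element $\xi\in D_{n+2}(d)$, such that $f_\omega\xi=t_0^\omega$ and $q(i\xi,i'\xi)$ is genuine in $d+_cd$. Here $i,i'$ also denote the injections of this pushout.

There are only countably many triples $(c\to d,\ c\to A,\ \xi)$. So two distinct sequences $\omega,\omega'$ give the same triple. Let $k$ be the first index at which they differ, and name them so that $\omega_k=0$ and $\omega_k'=1$. The arrows $f_\omega$ and $f_{\omega'}$ agree on $c$, so they induce an arrow $d+_cd\to A^\dagger$. Therefore
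\[
q(t_0^\omega,t_0^{\omega'})=a|(n+1)\qquad\text{for some }a\in U(A^\dagger).
\]

Put $y=t^\omega_{k+1}$ and $y'=t^{\omega'}_{k+1}$, both of level $\ell_{k+1}$. Cancelling the first $k$ factors by (\ref{cancel}) and (\ref{prod}), we get
\[
q(1y,\,x_ky')\,|\,(n+1)=a|(n+1).
\]
The elements $x_k,y,y'$ have level at least $n+3$, so (\ref{recover}) gives $r(y,a,y')|n=x_k|n$. But $a$ is defined at every level, so $r(y,a,y')$ has level $\ell_{k+1}-1$. Thus $x_k|n$ lifts to that level in $A^\dagger$, and hence in $A$. This contradicts (\ref{nolift}).
\end{proof}

\subsection{From moduli to Morita-equivalence}

\begin{pro}\label{uniform}
Let $G$ be admissible. For each support, there is a single modulus for $G$ at all objects with that support.
\end{pro}

\begin{proof}
Let $A_0,A_1,\dots$ be objects with the given support, and let $A$ be their coproduct. Fix $k$ and write $A=A_k+A'$. The object $A'$ is a filtered colimit of finite coproducts $c$ of members of the common support, and each such $c$ maps to $A_k$. So $A_k\to A$ is a filtered colimit of split monomorphisms $A_k\to A_k+c$. Since $U_G$ and $D^G_n$ preserve filtered colimits, it follows that
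\begin{itemize}
\item[-] $U_G(A_k)\to U_G(A)$ is injective;
\item[-] an element of $D^G_n(A_k)$ that is genuine in $A$ is genuine in $A_k$.
\end{itemize}
Hence a modulus at $A$, which exists by Propositions \ref{switch} and \ref{group}, is a modulus at every $A_k$.

Suppose that no value of $m$ satisfied (M1) at all objects with the given support. Choosing a counterexample $A_k$ to each value $k$ would contradict what we have just proved. The same argument applies to $\nu(n)$, for each fixed $n$.
\end{proof}

The next proposition is a variant of the recognition criteria for theories of presheaf type in \cite[Chapter 6]{OCbook}.

\begin{pro}\label{criterion}
Let $\mathcal G$ be a strong generator. Then $\Phi$ lifts to a Morita-equivalence if and only if $U_G$ is isomorphic to a definable functor for every $G\in\mathcal G$. In that case every natural transformation between definable functors is a definable map.
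\end{pro}

\begin{proof}
Suppose that $p$ is an equivalence. The last assertion then follows from (B2). The functor $U_G$ is representable on $\C$ and is covered by definable functors, so it is a retract of one of them. It is therefore the equalizer of two definable maps, and so definable.

Conversely, call $c\in\C$ \emph{good} if there is an isomorphism $\theta:U_c\to X_c$ with $X_c$ definable. We claim that every natural transformation $t$ from such an $X_c$ to a definable functor $Y$ is definable. By Lemma \ref{approx}, $\theta$ and $t\theta$ are induced by definable maps $\alpha:D^c_N\to X_c$ and $\beta:D^c_N\to Y$. By Lemma \ref{overspill}, after increasing $N$ we may assume that $\alpha(w)=\alpha(w')$ implies $\beta(w)=\beta(w')$. The image of $(\alpha,\beta)$ is then a single-valued definable relation containing the graph of $t$, so it is that graph. This proves the claim.

Finite limits of diagrams of definable maps are definable. By the claim, the good objects are therefore closed under finite colimits. They include $\mathcal G$, so by (B1) every $c\in\C$ is good.

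The topos $\Set[\T]$ has enough points, and all of them factor through $p$. So $p^*$ is faithful and reflects epimorphic families. Regard the $X_c$ as objects of $\Set[\T]$. By the claim and the Yoneda lemma, $\Hom(X_c,Y)\cong Y(c)$ for every definable $Y$. In particular, the $X_c$ span a full subcategory equivalent to $\C^{\rm op}$.

The arrows $X_c\to Y$ form an epimorphic family, because their images under $p^*$ do. Hence the $X_c$ generate $\Set[\T]$. An epimorphic family of arrows $X_d\to X_c$ is sent by $p^*$ to an epimorphic family of representables, so one of its members splits. The topology induced on $\C^{\rm op}$ is thus trivial. By the Comparison Lemma, $Y\mapsto\Hom(X_{(-)},Y)$ is an equivalence $\Set[\T]\to[\C,\Set]$. It agrees with $p^*$ on the syntactic category, so it is $p^*$.
\end{proof}

\subsection{Equivalences that do not lift}

Here $\T$ and $\Phi$ are no longer given, and $\K$ need not be admissible.

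\begin{pro}\label{converse}
Suppose that $\K$ has a finite strong generator and infinitely many supports. Then there are a countable coherent theory $\T$ and an equivalence $\Phi:\K\to\Tmod$ that does not lift.
\end{pro}

\begin{proof}
\emph{Stages.} Enumerate the objects of $\C$ as $c_0,c_1,\dots$, and regard supports as points of $\{0,1\}^\N$. They have an accumulation point $\theta$. The \emph{stage} of $A$ is the first index at which $\supp(A)$ differs from $\theta$, or $\infty$ if there is none. Infinitely many finite stages occur.

The objects of a finite stage $n$ are those whose support has certain prescribed values at $0,\dots,n$. Say that $B$ is \emph{past} $n$ if its support has value $1$ at some index $i\leq n$ where the prescribed value is $0$. No object of stage $n$ is past $n$. Since supports increase along arrows, for every arrow $A\to B$ we have:
\begin{itemize}
\item[-] if $A$ is past $n$, then so is $B$;
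\item[-] if $A$ has stage $n$ and $B$ does not, then $B$ is past $n$.
\end{itemize}
For the same reason, if there are arrows $A\to B\to A'$ and $A,A'$ have the same stage, finite or not, then $B$ has that stage too.

\emph{The functor.} Put $\tilde A=A\times A$ if the stage of $A$ is finite, and $\tilde A=A$ otherwise. Let $\delta:A\to\tilde A$ and $\pi:\tilde A\to A$ be the diagonal and the first projection, both being the identity at stage $\infty$. Note that $A$ and $\tilde A$ have the same support.

Add to the signature of $\T_\K$, for every $n\in\N$ and on every sort, binary relations $E_n,E_n'$ and a unary relation $\Delta_n$. Let $\Phi A$ be the following expansion of $\tilde A$.
\begin{itemize}
\item[-] If $A$ has stage $n$, then $E_n$ and $E'_n$ are the kernels of the first and second projections, and $\Delta_n$ is the diagonal.
\item[-] Otherwise $E_n$ is equality and $\Delta_n$ holds everywhere. The relation $E_n'$ holds everywhere if $A$ is past $n$, and is equality if not.
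\end{itemize}
For $f:A\to B$, put $\Phi f=f\times f$ if $A$ and $B$ have the same finite stage, and $\Phi f=\delta f\pi$ otherwise. By the last observation on stages, $\Phi$ respects composition.

We check that $\Phi f$ preserves $E_n,E'_n,\Delta_n$. This is clear if both objects, or neither, have stage $n$. If only $A$ does, then $\Phi f$ factors through $\pi$ and $B$ is past $n$. If only $B$ does, then $\Phi f$ factors through $\delta$ and $A$ is not past $n$. In both cases the three relations are preserved.

The functor $\Phi$ is faithful, since $f=\pi(\Phi f)\delta$. To see that it is full, let $h:\Phi A\to\Phi B$ be a homomorphism and put $f=\pi h\delta$. If $A$ and $B$ have the same finite stage, then $h$ preserves both kernels and the diagonal, so $h=f\times f$. Suppose they do not. If $A$ has finite stage $n$, preservation of $E_n$ gives $h=h\delta\pi$. If $B$ has finite stage $n$, preservation of $\Delta_n$ gives $h=\delta\pi h$. These equations are trivial at stage $\infty$. Hence $h=\delta f\pi$.

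\emph{The theory.} Having stage $n$ and being past $n$ are Boolean combinations of the sentences `the sort $c_i$ is inhabited'. Let $\T$ consist of $\T_\K$ and the following first-order axioms, for each $n$.
\begin{itemize}
\item[-] If the stage is not $n$, the relations $E_n,E_n',\Delta_n$ are as prescribed above.
\item[-] If the stage is $n$, then $E_n,E_n'$ are congruences and $\Delta_n$ is a subalgebra. On each sort, every $E_n$-class meets every $E'_n$-class in exactly one point, and every class of either relation meets $\Delta_n$ in exactly one point.
\end{itemize}
In a model $S$ of stage $n$, let $A$ be the subalgebra $\Delta_n$. Sending each element to its two representatives in $\Delta_n$ is an isomorphism $S\to A\times A$. As a retract of $S$, the algebra $A$ belongs to $\K$ and has stage $n$. So the models of $\T$ are, up to isomorphism, the structures $\Phi A$. Hence $\Phi$ is an equivalence, and $\T$ is coherent by Lemma \ref{richter}.

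\emph{Failure of lifting.} Let $\mathcal G$ be a finite strong generator. Consider the objects $A$ for which every $U_G(A)$, $G\in\mathcal G$, has at most one element. If the same sets $U_G$ are inhabited for two such objects, both projections from their product are isomorphisms. So there are finitely many such objects up to isomorphism. Consequently there is one $G\in\mathcal G$ such that infinitely many finite stages contain an object $A$ with $|U_G(A)|\geq2$.

The maps $\delta$ form a natural transformation from $U_G$ to the definable functor given by the sort $G$. If $\Phi$ lifted, then by Proposition \ref{criterion} its image would be defined by a coherent formula $\chi$. Choose $A$ as above, of a stage $n$ larger than the index of every relation symbol in $\chi$. Put $B=A\times A$, which also has stage $n$, and let $\tau$ exchange its factors.

The automorphism $1\times\tau$ of $\tilde B=B\times B$ preserves every relation of index other than $n$, since these are equality or hold everywhere. So it preserves $\chi$. But it does not preserve the diagonal of $U_G(B)\times U_G(B)$, a contradiction.
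\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\K$ be a countable admissible locally finitely presentable category.
\begin{enumerate}[(i)]
\item For any countable first-order theory $\T$, every equivalence $\Phi:\K\to\Tmod$ preserves ultraproducts of objects with a common support. In particular, it preserves ultrapowers, and $A\equiv B$ if and only if $\Phi A\equiv\Phi B$.
\item If $\K$ has finitely many supports, every such equivalence lifts to a Morita-equivalence. In particular, $\Set[\T]\simeq[\C,\Set]$.
\item If $\K$ has a finite strong generator, for instance if it is a quasivariety, then $\K$ is rigid if and only if it has finitely many supports.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal G$ be a strong generator consisting of admissible objects.

(i) Let the $A_i$ have a common support, and choose $A$ with $\Phi A\cong\prod_\UF\Phi A_i$. The canonical maps
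\[
\textstyle\prod_\UF\Hom(\Phi c,\Phi A_i)\longrightarrow\Hom(\Phi c,\prod_\UF\Phi A_i),\qquad c\in\C,
\]
form an arrow $\kappa:\prod_\UF A_i\to A$ of $\K$. Let $G\in\mathcal G$. By Proposition \ref{uniform}, $G$ has a common modulus at the $A_i$. By Lemma \ref{elem}(ii), this is also a modulus at $A$. Lemma \ref{elem}(iii) identifies $U_G(\kappa)$ with the map $\prod_\UF X(A_i)\to X(A)$, which is bijective by \L o\'s's theorem. Hence $\kappa$ is an isomorphism. The statement about elementary equivalence follows from the Keisler--Shelah theorem.

(ii) Taking the maximum of finitely many moduli, we obtain for each $G\in\mathcal G$ one modulus valid at all objects. By Lemma \ref{elem}(iii), $U_G$ is isomorphic to a definable functor. Proposition \ref{criterion} now applies.

(iii) Combine (ii) with Proposition \ref{converse}.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Theories determined by their categories of models}

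\begin{cor}\label{list}
The following categories are rigid:
\begin{enumerate}[(a)]
\item every countable locally finitely presentable additive category, such as the category of modules over a countable ring;
\item every quasivariety of countable signature with a group reduct in which the neutral element forms a subalgebra, such as groups, $\ell$-groups, abelian $\ell$-groups, non-unital rings, and Lie algebras over a countable field;
\item Boolean algebras, Heyting algebras and bounded distributive lattices.
\end{enumerate}
\end{cor}

\begin{proof}
All are admissible by Examples \ref{exadm}. In (a) and (b) there is a zero object, and hence only one support. In (c) every non-trivial algebra maps to the two-element algebra, which is initial, so there are two supports.
\end{proof}

Thus, if the models of a countable first-order theory $\T$ form a category abstractly equivalent to that of groups, the conclusions that \cite{CR} draws for MV-algebras from a Morita-equivalence hold for $\T$ and groups. The $\T$-models in any Grothendieck topos are naturally equivalent to the groups in that topos. The geometric quotients of $\T$ correspond bijectively to those of the theory of groups.

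\begin{cor}
The category of commutative unital rings is not rigid. The category of commutative unital algebras over a countable field $k$ is rigid if and only if $k$ is algebraically closed.
\end{cor}

\begin{proof}
The rings $\mathbb Z/p$, for $p$ prime, have distinct supports.

If $k$ is algebraically closed, every non-zero finitely presented $k$-algebra maps to $k$ by the Nullstellensatz, so there are two supports. If $k$ has finite extensions of unbounded degree, these give infinitely many supports. In the remaining case $k$ is real closed, by the Artin--Schreier theorem. Then $-1$ is not a sum of fewer than $n$ squares in $k[x_1,\dots,x_n]/(1+x_1^2+\dots+x_n^2)$. This is proved over $\mathbb R$ in \cite{DLP}, and it transfers to $k$ by Tarski's principle. So these algebras have distinct supports.
\end{proof}

\subsection{MV-algebras and abelian $\ell$-groups}

\begin{cor}
\begin{enumerate}[(i)]
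\item There is a countable coherent theory whose category of models is equivalent to that of MV-algebras, and hence to that of abelian $\ell$-groups with strong unit, but which is Morita-equivalent to neither $\mathbb{MV}$ nor $\mathbb L_u$.
\item Every equivalence between the category of MV-algebras and the category of models of a countable first-order theory preserves ultrapowers, and preserves and reflects elementary equivalence.
\item The variety generated by Chang's algebra is rigid, and so is every variety generated by finitely many finite MV-chains.
\end{enumerate}
\end{cor}

\begin{proof}
The chains $\{0,\frac1p,\dots,1\}$, for $p$ prime, are finitely presented, and there are no homomorphisms between distinct ones. So (i) follows from Proposition \ref{converse} and the Morita-equivalence of $\mathbb{MV}$ and $\mathbb L_u$ \cite{CR}. Part (ii) is a case of Theorem \ref{main}(i).

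For (iii) we use standard facts about varieties of MV-algebras \cite[Chapter 8]{CDM}. The only simple algebra in Chang's variety is $\{0,1\}$, so every non-trivial member maps onto the initial algebra. In a variety generated by finitely many finite chains, every finitely presented algebra is a finite product of chains from a fixed finite list. Such a product has the same support as the product of its distinct factors.
\end{proof}

The theory of perfect MV-algebras is countable and first-order, although its models are not closed under cartesian products. By Corollary \ref{list}(b), the equivalence of \cite{DL} with abelian $\ell$-groups lifts to a Morita-equivalence. This recovers the lifting theorem of \cite{CR2} without any inspection of the functors.

\subsection{Sharpness of the hypotheses}

\begin{ex}
Admissibility cannot be omitted from parts (i) and (ii) of Theorem \ref{main}. The category of possibly empty lattices has two supports. Let $\T$ be the theory of lattices with constants $e_0<e_1<\cdots$ such that, for every $n$, each element is one of $e_0,\dots,e_n$ or lies above $e_{n+1}$. Its models are the ordinal sums of the chain $\N$ and an arbitrary lattice $A$. Homomorphisms fix $\N$ and are arbitrary lattice homomorphisms on $A$. So $\Tmod$ is equivalent to the category of lattices. The equivalence does not preserve ultrapowers, since the empty lattice corresponds to the infinite model $\N$. By Proposition \ref{criterion} it does not lift.
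\end{ex}

\begin{ex}
The countability of $\T$ cannot be omitted, even for abelian groups. Let $V=(\mathbb Z/2)^\N$, and let $V_n$ consist of the sequences whose first $n$ entries vanish. Let $\T$ describe an abelian group $M$ with a homomorphism $V\to M$, given by constants, and subgroups $P_0\supseteq P_1\supseteq\cdots$ such that $V\to M$ induces isomorphisms $V/V_n\cong M/P_n$. The map $M\to\varprojlim M/P_n=V$ is a retraction, so $M=V\oplus\bigcap_nP_n$. Hence $M\mapsto\bigcap_nP_n$ is an equivalence with the category of abelian groups. It sends $V$ to $0$ and a non-principal ultrapower of $V$ over $\N$ to a non-zero group. So it neither preserves ultrapowers nor lifts.
\end{ex}

\section{Appendix: background}\label{s:back}

Besides the compactness, L\"owenheim--Skolem and \L o\'s theorems, we have used the following results.

\begin{itemize}
\item[(B1)] \cite[Chapter 1]{AR}. A locally finitely presentable category $\K$ is complete and cocomplete, and is equivalent to the category of finite-limit-preserving functors $\C^{\rm op}\to\Set$. Every object is a filtered colimit of objects of $\C$, and every arrow is a filtered colimit of arrows of $\C$. The closure of a strong generator $\mathcal G\subseteq\C$ under finite colimits is $\C$.

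\item[(B2)] \cite[D1.4, D3.3, C2.2]{El}. The syntactic category of a coherent theory $\T$ embeds in $\Set[\T]$ as a full generating subcategory, closed under finite limits and images. The topos $\Set[\T]$ has enough points (Deligne). A Grothendieck topos is the category of sheaves on any small full generating subcategory, for the topology of epimorphic families (Comparison Lemma).

\item[(B3)] \cite[Chapter 6]{OCbook}. A presheaf topos is canonically equivalent to the category of filtered-colimit-preserving functors from its category of points to $\Set$. Hence a geometric morphism between presheaf toposes that induces an equivalence on points is an equivalence.

\item[(B4)] A first-order theory whose models are closed under filtered colimits of homomorphisms has a coherent axiomatization \cite{Keisler}. Two structures are elementarily equivalent if and only if they have isomorphic ultrapowers (Keisler--Shelah, \cite[section 6.1]{CK}).
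\end{itemize}

\section{Conclusions and future directions}\label{s:concl}

For a quasivariety of countable signature with a group reduct or a switch, we have shown that the abstract category determines the classifying topos, among countable first-order theories, exactly when there are finitely many supports. This condition can be read off the finitely presented algebras and does not involve the second theory.

Three questions are not settled here. The first is to characterize rigidity for arbitrary varieties; the example of lattices shows that counting supports is not enough. The second concerns finite signatures: the theories of Proposition \ref{converse} have infinitely many relation symbols, and we do not know whether every equivalence between MV-algebras and the models of a theory of finite signature lifts. The third is to find an analogue of Theorem \ref{main} for infinitary geometric theories, where Lemma \ref{overspill} is not available.

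\end{document}
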